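\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\laws}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Long-range order below dimension two]{Long-range order in the random loop model \\ below dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for any loop weight $\theta<2$, any positive rate of double bars and any inverse temperature, the random loop model has long-range order on a family of planar graphs whose spheres grow uniformly sublinearly. This disproves a conjecture of Benassi, Fr\"ohlich and Ueltschi. When $\theta=1$, we obtain infinite loops on a recurrent graph of bounded degree.
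\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional magnet with a continuous symmetry does not order at positive temperature. Mermin and Wagner \cite{mw} proved this for the quantum Heisenberg model in 1966. The underlying reason is electrical: the energy needed to twist the spins gradually between two distant sites is proportional to the effective conductance between these sites, and in the plane this conductance tends to zero.

Work of T\'oth \cite{toth}, Aizenman and Nachtergaele \cite{an} and Ueltschi \cite{ueltschi} expresses the correlations of many quantum magnets as connection probabilities in a system of random loops. Each loop carries a weight $\theta$, equal to the number of states of a spin. In this language, the Mermin--Wagner theorem says that distant sites of a two-dimensional graph rarely share a loop.

The loops make sense for every real $\theta>0$, and they are simplest when $\theta=1$, since they are then built from independent randomness. The spins, on the other hand, are available only when $\theta\in\{2,3,\dots\}$. One is thus led to ask whether the Mermin--Wagner theorem is a fact about loops or only a fact about spins.

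\subsection{Main results}

Let $G$ be a finite graph, and fix $\beta>0$, $u\in[0,1]$ and $\theta>0$. Over each vertex $v$ place a copy of the circle $\R/\beta\Z$, the \emph{pole} at $v$. Each edge carries an independent Poisson process of rate one on $\R/\beta\Z$, whose points are called \emph{links}. Independently, each link is a \emph{cross} with probability $u$ and a \emph{double bar} otherwise. We write $\rho$ for the law of these data.

A link on the edge $vw$ at time $t$ cuts the poles at $v$ and $w$ at that time. It thus creates ends $v^+,w^+$ just above $t$ and ends $v^-,w^-$ just below. A cross joins $v^-$ to $w^+$ and $w^-$ to $v^+$; a double bar joins $v^-$ to $w^-$ and $v^+$ to $w^+$. The poles are in this way reassembled into some number $\ell$ of loops. The \emph{random loop model} is the probability measure $\PR_G$ whose density with respect to $\rho$ is proportional to $\theta^\ell$. We write $x\leftrightarrow y$ if $(x,0)$ and $(y,0)$ lie on the same loop.

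Let $d$ denote graph distance, and let $S(x,r)=\{y: d(x,y)=r\}$. Benassi, Fr\"ohlich and Ueltschi \cite[Theorem 3.1]{bfu} proved the following form of the Mermin--Wagner theorem. Suppose that
\begin{equation}\label{eqperimeter}
 |S(x,r)|\le\gamma r \qquad\text{for all vertices $x$ and all $r\ge1$.}
\end{equation}
If $\theta\in\{2,3,\dots\}$, then there are positive constants $C$ and $\zeta$, depending only on $(\theta,u,\beta,\gamma)$, such that
\begin{equation}\label{eqdecay}
 \PR_G(x\leftrightarrow y)\le C\big(d(x,y)+1\big)^{-\zeta}.
\end{equation}
Directly after this statement, they conjecture that it holds for all $\theta>0$.

Our main theorem shows that the conjecture fails for every $\theta<2$ as soon as double bars are present. Correlations need not decay at all, even when (\ref{eqperimeter}) is strengthened by a power.

\begin{theorem}\label{thmone}
Let $\theta\in(0,2)$, $u\in[0,1)$ and $\beta>0$. There exist $\alpha<1$, $\gamma<\infty$, $c>0$ and finite connected planar graphs $G_k$, with vertices $x_k$ and $y_k$, such that
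\begin{equation}\label{eqspheres}
 |S(x,r)|\le\gamma r^\alpha \qquad\text{for all vertices $x$ and all $r\ge1$}
\end{equation}
in every $G_k$, while $d(x_k,y_k)\to\infty$ and $\PR_{G_k}(x_k\leftrightarrow y_k)\ge c$ for all $k$.
\end{theorem}

In view of (\ref{eqdecay}), the interval $(0,2)$ cannot be extended to include its right endpoint. When $\theta=1$, the model is known as the interchange process with reversals, and it is defined on any infinite graph of bounded degree. A loop is then called infinite if it visits infinitely many vertices.

\begin{theorem}\label{thmtwo}
Let $\theta=1$, $u\in[0,1)$ and $\beta>0$. There is an infinite connected planar graph of bounded degree on which simple random walk is recurrent and on which infinite loops exist almost surely. The graph satisfies (\ref{eqspheres}) for some $\alpha<1$ and $\gamma<\infty$.
\end{theorem}

\subsection{Literature on loop models and dimension}

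For the interchange process, in which $\theta=u=1$, T\'oth conjectured that infinite loops occur on $\Z^d$ at high $\beta$ precisely when $d\ge3$. Their existence was proved by Elboim and Sly \cite{es} for $d\ge5$, and recently by Klippel \cite{klippel} for $d\ge3$. In two dimensions, (\ref{eqdecay}) is obtained by the complex rotations of McBryan and Spencer \cite{ms} and Koma and Tasaki \cite{kt}. Taggi and Wu \cite{tw} have proved a Mermin--Wagner theorem for dimers and spatial random permutations.

The value $\theta=2$ is familiar to physicists. Jacobsen, Read and Saleur \cite{jrs} argued that planar loops which may cross have a Goldstone phase when their weight is less than two, and Nahum, Serna, Somoza and Ortu\~no \cite{nsso} studied this phase in detail. In it, the stiffness is predicted to grow logarithmically with the scale, although correlations still decay. The analogous effect for electrons is weak antilocalization, and Sticlet and Akhmerov \cite{sa} gave evidence that it can sustain conduction on fractals of dimension less than two. Our construction realizes this mechanism rigorously.

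Several ingredients of the proof have precedents. The alternation of series and parallel composition is that of the Migdal--Kadanoff recursion \cite{kadanoff}. The modelling of a wire by a chain of mixing cavities is due to Iida, Weidenm\"uller and Zuk \cite{iwz}, and the extraction of a correction to Ohm's law from moment equations is in the manner of Mello and Stone \cite{mellostone}. Uniform pairings of strands at a vertex appear in the random wire models of Benassi and Ueltschi \cite{bu}. We derive such pairings by a split-and-merge argument, related to those of Schramm \cite{schramm} and of Bj\"ornberg, Kotowski, Lees and Mi{\l}o\'s \cite{bklm} for the complete graph.

\subsection{Networks and their conductance}

From now on, $\theta\in(0,2)$, $u\in[0,1)$ and $\beta>0$ are fixed, and all constants may depend on them.

A \emph{network} $X$ is a finite connected graph with two distinct non-adjacent vertices $s$ and $s'$, its \emph{terminals}. Delete the poles at the terminals. A link on an edge $sv$ now merely cuts the pole at $v$, leaving two \emph{loose ends at $s$}; similarly for $s'$. The configuration consists of closed loops and of paths that join two loose ends. Let $\Q_X$ be the probability measure obtained from $\rho$ by giving weight $\theta$ to each closed loop. Let $N$ be the number of paths that join a loose end at $s$ to one at $s'$. Note that $N$ is even. We write $a_X$ for its law under $\Q_X$, and we call its mean $\mu(X)$ the \emph{conductance} of $X$. The mean of any law $a$ is denoted by $\mu(a)$.

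Networks may be combined in two ways.
\begin{itemize}
\item The \emph{bundle} $b\cdot X$ consists of $b$ copies of $X$ that share their terminals and are otherwise disjoint. We write $B_j$ for the bundle of $j$ paths of length two.
\item A \emph{hub of order $m$} consists of $m$ triangles that share one vertex, the \emph{centre}. The network $X\circ Y$ is formed by identifying the second terminal of $X$, the first terminal of $Y$ and the centre of a new hub of order $m$. The parameter $m$ is suppressed in the notation.
\end{itemize}

If $b<n$, then a series of $n$ bundles, each made of $b$ copies of a resistor, conducts less well than the resistor itself. The next proposition says that loops can avoid this loss.

\begin{proposition}\label{propone}
There exist $\mu_*>0$ and positive integers $K\le D$, $b<n$ and $m$ with the following property. Call a network \emph{good} if its terminals have degree at most $D$ and its conductance is at least $\mu_*$. Then $B_D$ is good. Moreover, an integer $b(X)\in[2,b]$ may be assigned to each good $X$ so that
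\[
 [L,X]:=B_K\circ\big(b(L)\cdot L\big)\circ
 \underbrace{\big(b(X)\cdot X\big)\circ\cdots\circ\big(b(X)\cdot X\big)}_{n\text{ bundles}}
 \circ\big(b(L)\cdot L\big)\circ B_D
\]
is good whenever $L$ and $X$ are good.
\end{proposition}

Both theorems are obtained by iterating this operation. The outer factors $B_K$ and $B_D$ keep the degrees bounded, and the freedom to choose $L$ will be used to secure (\ref{eqspheres}). The proposition and the theorems are proved in Section~\ref{secproofs}, apart from one lemma about hubs, whose proof is given in Appendix~\ref{apphub}.

\subsection{What remains of the conjecture}

Our graphs depend on $(\theta,u,\beta)$, and the results say nothing about $\Z^2$ itself. They also leave open the validity of (\ref{eqdecay}) for non-integer $\theta>2$, and for $u=1$ with $\theta<2$. In the first case, the correction to Ohm's law found in Subsection~\ref{secgain} changes sign. In the second, every loop respects the direction of time, so that a hub cannot pair its ends uniformly.

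\section{Proofs}\label{secproofs}

We first show that a large hub pairs the paths that reach it uniformly at random. It follows that the number of paths which survive along a series of wide bundles evolves as a weighted death process. We then prove that the mean of this process exceeds the value given by Ohm's law, which yields Proposition~\ref{propone}. The geometric construction comes last.

\subsection{Preliminaries}

Set $\kappa=\max\{\theta,\theta^{-1}\}$.

\begin{lemma}\label{lemenergy}
Consider a finite graph, some of whose poles may be deleted or cut at given times, and reweight $\rho$ by a factor of $\theta$ for each closed loop. Let $F$ be a set of $D$ edges, and let $\xi$ be the number of links on $F$. Given the links off $F$, the law of the links on $F$ has a density with respect to $\rho$ that lies between $e^{-\beta D(\kappa-1)}\kappa^{-\xi}$ and $e^{\beta D}\kappa^{\xi}$.
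\end{lemma}

\begin{proof}
Adding a link changes the number of closed loops by at most one. Relative to the configuration in which $F$ is empty, the weight thus lies between $\kappa^{-\xi}$ and $\kappa^\xi$. Its $\rho$-mean lies between $\rho(\xi=0)=e^{-\beta D}$ and $e^{\beta D(\kappa-1)}$.
\end{proof}

Let $\laws_D$ be the set of laws $a$ on $\{0,2,4,\dots\}$ such that
\[
 \sum_{N\ge2j}a(N)\le\sum_{i\ge j}\frac{(\kappa\beta D)^i}{i!}\qquad\text{for all } j\ge0 .
\]
By the lemma, $a_X\in\laws_D$ whenever a terminal of $X$ has degree at most $D$. Every exponential moment is bounded on $\laws_D$. The set is compact under pointwise convergence, and the mean is continuous on it.

The copies of $X$ in $b\cdot X$ are independent under $\Q_{b\cdot X}$. Thus $a_{b\cdot X}=a_X^{\oplus b}$, where $a^{\oplus b}$ denotes the law of a sum of $b$ independent samples from $a$.

\subsection{Hubs}

Consider a hub of order $m$ in isolation, and cut the pole at its centre at $k$ distinct times $t=(t_1,\dots,t_k)$. The resulting paths induce a pairing of the $2k$ loose ends. Let $\ell_t$ be the number of closed loops, and let $\ell$ be the number of loops before the cuts are made. For each pairing $\pi$, set
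\[
 H_m(\pi;t)=\frac{\E_\rho\big[\theta^{\ell_t};\ \text{the induced pairing is }\pi\big]}{\E_\rho\big[\theta^{\ell}\big]} .
\]
Let $c(\pi)\le k$ be the number of loops formed from the paths when the cuts are closed again. Then
\begin{equation}\label{eqclose}
 \sum_\pi\theta^{c(\pi)}H_m(\pi;t)=1,
 \qquad
 \sum_\pi\theta^{c(\pi)}=\theta(\theta+2)\cdots(\theta+2k-2)=:z_k^{-1},
\end{equation}
with $z_0=1$. The first identity is immediate. The second follows by induction from an observation that we will use again. Suppose that two of the $2k$ ends are joined externally. Each pairing of the other $2k-2$ ends is then induced by one $\pi$ that closes a loop, and by $2k-2$ choices of $\pi$ that do not. The external connection thus contributes a factor
\begin{equation}\label{eqarc}
 \theta+2k-2=z_{k-1}/z_k .
\end{equation}

\begin{lemma}\label{lemhub}
For each $k$ and $\pi$, the function $H_m(\pi;\cdot)$ converges to the constant $z_k$ in $L^1\big((\R/\beta\Z)^k\big)$ as $m\to\infty$.
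\end{lemma}

This is proved in Appendix~\ref{apphub}. To state its consequence, let
\[
 w(2k)=(2k-1)!!\,z_k=\prod_{j=1}^k\frac{2j-1}{\theta+2j-2},
\]
so that $w(N)$ is of order $(1+N)^{(1-\theta)/2}$. For even $i$ and $j$, consider a uniform pairing of the union of a set of size $i$ and a disjoint set of size $j$. Let $p(i,j;N)$ be the probability that exactly $N$ pairs join the two sets. Define the probability law $a*a'$ by
\begin{equation}\label{eqstar}
 (a*a')(N)\ \propto\ \sum_{i,j}a(i)\,a'(j)\,w(i+j)\,p(i,j;N).
\end{equation}

\begin{lemma}\label{lemseries}
Let $X_m$ and $Y_m$ be networks whose terminal degrees are bounded uniformly in $m$. Suppose that $a_{X_m}\to a$ and $a_{Y_m}\to a'$ as $m\to\infty$ along some sequence. If $X_m\circ Y_m$ is formed with a hub of order $m$, then $a_{X_m\circ Y_m}\to a*a'$ along this sequence.
\end{lemma}

\begin{proof}
Sample the links of $X_m$ and $Y_m$ from $\Q_{X_m}\otimes\Q_{Y_m}$. Let $t=(t_1,\dots,t_k)$ list, in random order, the times of those at the common vertex. Up to a factor that does not depend on $j$, the probability that $N=j$ in $X_m\circ Y_m$ is
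\begin{equation}\label{eqglue}
 \E\sum_\pi H_m(\pi;t)\,\theta^{\ell(\pi)}\,\one\{N(\pi)=j\}.
\end{equation}
Here $\ell(\pi)\le k$ and $N(\pi)$ count the new loops and the terminal-to-terminal paths that are formed when the $2k$ loose ends are joined according to $\pi$.

By Lemma~\ref{lemenergy}, the density of $(k,t)$ is at most $C^k/k!$, uniformly in $m$. By (\ref{eqclose}), both $\sum_\pi H_m(\pi;t)$ and $\sum_\pi z_k$ are at most $\kappa^k$. Lemma~\ref{lemhub} and dominated convergence in $k$ therefore allow us to replace $H_m$ by $z_k$ in (\ref{eqglue}), with an error whose sum over $j$ tends to zero.

After this replacement, (\ref{eqarc}) shows that any path of $X_m$ or $Y_m$ with both ends at the common vertex may be deleted without changing the sum over $\pi$. What remains is the right-hand side of (\ref{eqstar}) for $a_{X_m}$ and $a_{Y_m}$. The uniform tail bounds permit passage to the limit, in which the total mass is positive.
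\end{proof}

\subsection{Passing through a wide bundle}

Let $U$ have law $a^{\oplus b}$, and define a matrix indexed by the even non-negative integers by
\[
 T_{a,b}(i,N)=\frac{\E\big[w(i+U)\,p(i,U;N)\big]}{\E\big[w(U)\big]} .
\]
It vanishes when $N>i$. Regarding laws as row vectors, we have
\begin{equation}\label{eqmatrix}
 a'*a^{\oplus b}\ \propto\ a'\,T_{a,b}.
\end{equation}
Let $A$ be the matrix whose only non-zero entries are
\[
 A(i,i-2)=\binom i2,\qquad A(i,i)=-\binom i2-\frac{(\theta-1)\,i}{2}.
\]

\begin{lemma}\label{lemstep}
Fix $D\ge1$ and $\mu_0>0$. The following hold uniformly over $a\in\laws_D$ with $\mu(a)\ge\mu_0$. For each $i$ and $N$,
\[
 T_{a,b}(i,N)=\one\{i=N\}+\frac{A(i,N)}{b\,\mu(a)}+o(b^{-1})\qquad\text{as } b\to\infty .
\]
Moreover, there is a constant $C$ such that $\sum_NT_{a,b}(i,N)\le e^{Ci/b}$ for all $i$ and $b$.
\end{lemma}

\begin{proof}
Write $g=b\mu(a)$. For each $\eps>0$, the event $|U/g-1|>\eps$ has probability exponentially small in $b$. This remains true after the law of $U$ is reweighted by $w(U)$, since $w$ has polynomial upper and lower bounds. Now $T_{a,b}(i,N)$ is the reweighted mean of the product of $p(i,U;N)$ and
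\begin{equation}\label{eqratio}
 \frac{w(i+U)}{w(U)}=\prod_{j=1}^{i/2}\Big(1+\frac{1-\theta}{U+\theta+2j-2}\Big).
\end{equation}
For fixed $i$, this ratio is bounded, and it equals $1+(1-\theta)i/(2U)+O(U^{-2})$ for large $U$. Also, $p(i,U;i-2)$ and $1-p(i,U;i)$ both equal $\binom i2U^{-1}+O(U^{-2})$. The first assertion follows.

If $\theta\ge1$ or $i=0$, then (\ref{eqratio}) is at most one. Otherwise, it is at most $e^{i/g}$ when $U\ge g/2$, and it is always at most $w(i)\le Ci$. The row sum is thus at most $e^{i/g}+Cie^{-cb}$, which gives the second assertion.
\end{proof}

\subsection{A gain over Ohm's law}\label{secgain}

By Lemma~\ref{lemstep}, a series of $n$ wide bundles, each of conductance $g$, acts approximately as $e^{tA}$ with $t=n/g$. Ohm's law would assign to this series the conductance $1/t$.

The entries of $e^{tA}$ are non-negative. Let $W_i(t)$ be the sum of its $i$-th row, and let $M_i(t)$ be the mean of the law obtained by normalizing this row. We need one preparatory fact.

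\begin{lemma}\label{lembernoulli}
If $N$ has law $e^{tA}(i,\cdot)/W_i(t)$, then $N/2$ is distributed as a sum of independent Bernoulli variables.
\end{lemma}

\begin{proof}
Let $f_t(x)=\sum_Ne^{tA}(i,N)(-1)^{N/2}x^N$, and write $\mathcal N=x\partial_x$. Then $f_0=\pm x^i$ and
\[
 \partial_tf_t=-\tfrac12\,\partial_x^2f_t-\tfrac12\,\mathcal N(\mathcal N+\theta-2)f_t .
\]
We use two classical facts, due to Hermite--Poulain and to Laguerre; see \cite[Chapter 5]{rs}. If a real polynomial $f$ has only real zeros, then so has $f+cf'$ for any real $c$, and so has $xf'+cf$ for any real $c\notin[-\deg f,0]$.

For $s\ge0$, it follows that $(1-s\partial_x^2/j)^j$ and $(1-s\mathcal N^2/j)^j$ preserve real-rootedness in degree at most $i$ when $j$ is large. Hence so do $e^{-s\partial_x^2}$ and $e^{-s\mathcal N^2}$. The dilations $e^{c\mathcal N}$ do so as well. By the Lie product formula, the even polynomial $f_t$ has only real zeros. The generating function of $N/2$ therefore has only real non-positive zeros, which is the claim.
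\end{proof}

The next lemma is where the hypothesis $\theta<2$ is essential.

\begin{lemma}\label{lemgain}
There exists $\tau>0$ such that $\liminf_{i\to\infty}M_i(\tau)>1/\tau$. Moreover, $W_i(\tau)\ge c\,i^{-1/2}$ for some $c>0$ and all large $i$.
\end{lemma}

\begin{proof}
Fix $i>0$. Let $M=M_i(t)>0$, and let $V$ and $V_3$ be the second and third central moments of the normalized row. By Lemma~\ref{lembernoulli},
\begin{equation}\label{eqmoments}
 V\le2M,\qquad|V_3|\le2V .
\end{equation}
For any function $h$, the definition of $A$ gives
\[
 \frac{d}{dt}\,\E\,h(N)=\E\Big[\binom N2\big(h(N-2)-h(N)\big)\Big]-\frac{\theta-1}{2}\,{\rm Cov}\big(N,h(N)\big).
\]
Using $\E[N(N-1)(N-M)]=V_3+2MV-V$, we find that
\begin{align}
 M'&=-M^2+M-\tfrac{\theta+1}{2}\,V, \label{eqmean}\\
 V'&=2M^2-4MV+4V-2M-\tfrac{\theta+3}{2}\,V_3. \nonumber
\end{align}
The ratio $F=V/M$ starts from zero. By (\ref{eqmoments}) and $\theta<2$,
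\begin{align*}
 F'&=M(2-3F)+3F-2-\frac{(\theta+3)V_3}{2M}+\frac{\theta+1}{2}\,F^2\\
 &\le M(2-3F)+20 .
\end{align*}

Set $\eta=(2-\theta)/6>0$, $M_*=11/\eta$ and $\tau=1/(2M_*)$, and let $i>2M_*$. Until $M$ first falls to $M_*$, the last inequality keeps $F$ below $\frac23+\frac{7}{M_*}$. During this period,
\[
 \frac{\theta+1}{2}\,F\le1-2\eta+\frac{21}{2M_*}\le1-\eta ,
\]
so that (\ref{eqmean}) gives $(1/M)'\le1-\eta/M$. Integrating,
\[
 \frac1{M_i(t)}\le\frac1i+\frac{1-e^{-\eta t}}{\eta}.
\]
The right-hand side is less than $1/M_*$ for $t\le\tau$, so the period includes $[0,\tau]$. Hence
\[
 \liminf_{i\to\infty}M_i(\tau)\ge\frac{\eta}{1-e^{-\eta\tau}}>\frac1\tau .
\]

Finally, $(\log W_i)'=-\frac{\theta-1}{2}M\ge-M/2$. By (\ref{eqmean}), $(\log M)'\le1-M$. Since $M_i(\tau)\ge1$, this gives $\int_0^\tau M\,dt\le\tau+\log i$, and the second assertion follows.
\end{proof}

\subsection{Choosing the parameters}

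\begin{proof}[Proof of Proposition~\ref{propone}]
Take $\tau$ from Lemma~\ref{lemgain}. Choose $\mu_*$, $\mu^*$ and $i_0$ so that $1/\tau<\mu_*<\mu^*$ and, for $i\ge i_0$, we have $M_i(\tau)\ge\mu^*$ and $W_i(\tau)\ge ci^{-1/2}$. We now choose $K$, $D$, $n$ and $m$, in this order. By the mean of a non-negative vector, we mean that of its normalization.

\smallskip
\emph{The choice of $K$.} Let $\nu=a_{B_1}$. Its mean is positive, because $N=2$ when each of the two edges carries exactly one link. Consider
\[
 \lambda=\nu^{\oplus K}e^{\tau A}.
\]
Its mean is the average of the $M_i(\tau)$ with weights $\nu^{\oplus K}(i)W_i(\tau)$. The indices $i<i_0$ have total weight exponentially small in $K$. By the law of large numbers, the others have total weight at least a constant multiple of $K^{-1/2}$. We may thus fix $K$ so that $\lambda$ has mean greater than $\mu_*$. Lemma~\ref{lemstep} implies that $W_i(\tau)\le e^{Ci}$, so $\lambda$ has all exponential moments.

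\smallskip
\emph{The choice of $D$.} By Lemma~\ref{lemstep} and dominated convergence, the mean of $\lambda T_{\nu,D}$ tends to that of $\lambda$ as $D\to\infty$. Fix $D\ge K$ so that it exceeds $\mu_*$ and so that $D\mu(\nu)\ge\mu_*$. In particular, $B_D$ is good.

\smallskip
\emph{The choice of $n$.} Call a pair $(a,j)$ \emph{admissible} if $a\in\laws_D$, $\mu(a)\ge\mu_*$ and
\[
 n/\tau\le j\,\mu(a)\le n/\tau+\mu(a).
\]
The mean is bounded on $\laws_D$. Hence, uniformly over admissible pairs, $j$ is of order $n$, and $n/(j\mu(a))\to\tau$ as $n\to\infty$. The matrices being triangular, Lemma~\ref{lemstep} gives $T_{a,j}\to I$ and $T_{a,j}^{\,n}\to e^{\tau A}$ entrywise. It also bounds the $i$-th row sums of both by $e^{Ci}$. By dominated convergence, the mean of
\begin{equation}\label{eqideal}
 \nu^{\oplus K}\;T_{a',j'}\;T_{a,j}^{\,n}\;T_{a',j'}\;T_{\nu,D}
\end{equation}
converges to that of $\lambda T_{\nu,D}$, uniformly over admissible $(a,j)$ and $(a',j')$. Set
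\[
 b(X)=\Big\lceil\frac{n}{\tau\mu(X)}\Big\rceil,\qquad b=\Big\lceil\frac{n}{\tau\mu_*}\Big\rceil .
\]
Since $\tau\mu_*>1$, we may fix $n$ so that $b<n$, so that $b(X)\ge2$ for all good $X$, and so that the mean of (\ref{eqideal}) always exceeds $\mu_*$.

\smallskip
\emph{The choice of $m$.} The terminals of $[L,X]$ have degrees $K$ and $D$. Suppose that, for every hub order $m$, there are good networks $L_m$ and $X_m$ with $\mu([L_m,X_m])<\mu_*$. Along a subsequence, $(a_{L_m},b(L_m))$ and $(a_{X_m},b(X_m))$ converge to admissible pairs $(a',j')$ and $(a,j)$. Apply Lemma~\ref{lemseries} and (\ref{eqmatrix}) to the $n+3$ hubs in turn, from left to right; all the terminal degrees involved are at most $bD$. We learn that $a_{[L_m,X_m]}$ converges in $\laws_D$ to the normalization of (\ref{eqideal}). The limit has mean greater than $\mu_*$, a contradiction.
\end{proof}

\subsection{Keeping the spheres small}

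We fix the parameters of Proposition~\ref{propone}, and constants may now depend on them. Iterating $X\mapsto[X,X]$ would preserve goodness, but it would open many nested bundles within a short distance of a terminal, and so produce exponential growth there. We use the first argument of $[L,X]$ to space these openings out.

Since $b<n$, we may choose a positive integer $q$ such that
\[
 \alpha_0:=\frac{(q+1)\log b}{q\log n}<1 .
\]

\begin{definition}\label{defgamma}
Let $\Gamma_0=B_D$. Given $\Gamma_0,\dots,\Gamma_k$, put $J=\lceil k/(q+1)\rceil$ and define
\begin{align*}
 \Lambda_{k,J}&=\Gamma_{k-J},\\
 \Lambda_{k,j}&=[\Gamma_{qj},\Lambda_{k,j+1}]\qquad(0\le j<J),\\
 \Gamma_{k+1}&=[\Lambda_{k,0},\Gamma_k].
\end{align*}
\end{definition}

Note that $qj\le k-j-1$ for $j<J$, and that $k-J\le qJ$. All of these networks are good, by Proposition~\ref{propone}.

For the rest of this subsection we discard the triangles of the hubs, keeping their centres. What is left of a network $X$ is a series-parallel graph in which every vertex lies on a geodesic between the terminals. Let $|X|$ be the distance between the terminals. Let $R_X(r)$ be the largest size of a sphere in $X$ that is centred at a terminal and has radius at most $r$.

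Give $\Gamma_k$ the \emph{level} $k$, and $\Lambda_{k,j}$ the level $k-j$. In each bracket $[L,X]$ of Definition~\ref{defgamma}, the level of $L$ is at most that of $X$, and the level of the bracket is one more than that of $X$. By induction, a network $X$ of level $k$ satisfies
\begin{equation}\label{eqlevel}
 |X|\ge n^k,\qquad \sup_rR_X(r)\le Db^k .
\end{equation}
By inspecting the bundle in which a given sphere lies, we also see that
\begin{equation}\label{eqreach}
 R_{[L,X]}(r)\le\max\big\{D,\ b\,R_L(r),\ b\,R_X(r)\one\{r\ge|L|\}\big\}.
\end{equation}

\begin{lemma}\label{lemterminal}
Every network $X$ in Definition~\ref{defgamma} satisfies $R_X(r)\le Db^{q+4}r^{\alpha_0}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Let $j<J$, and apply (\ref{eqreach}) successively to $\Lambda_{k,j},\dots,\Lambda_{k,J-1}$. For $j<i\le J$, the network $\Lambda_{k,i}$ contributes only if $r\ge|\Gamma_{q(i-1)}|\ge n^{q(i-1)}$. By (\ref{eqlevel}), the terms that it contributes, other than the one passed on to $\Lambda_{k,i+1}$, are then at most
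\[
 b^{i}\cdot Db^{qi+1}=Db^{q+2}\big(n^{q(i-1)}\big)^{\alpha_0}\le Db^{q+2}r^{\alpha_0}.
\]
For $i=J$, we have used $k-J\le qJ$. Thus
\begin{equation}\label{eqlambda}
 R_{\Lambda_{k,j}}(r)\le\max\big\{b\,R_{\Gamma_{qj}}(r),\ Db^{q+2}r^{\alpha_0}\big\}.
\end{equation}
Since $R_{\Gamma_0}\le D$, we obtain $R_{\Lambda_{k,0}}(r)\le Db^{q+2}r^{\alpha_0}$; this is also true when $k=0$.

If $r<|\Lambda_{k,0}|$, then (\ref{eqreach}) now gives $R_{\Gamma_{k+1}}(r)\le Db^{q+3}r^{\alpha_0}$. Otherwise $r\ge n^k$, and the same bound follows from (\ref{eqlevel}) and $b\le n^{\alpha_0}$. Substituting this bound into (\ref{eqlambda}) completes the proof.
\end{proof}

\begin{lemma}\label{lemspheres}
There is a constant $C$ such that $|S(x,r)|\le Cr^{\alpha_0}\log(2r)$ for all $k$, all vertices $x$ of $\Gamma_k$ and all $r\ge1$.
\end{lemma}

\begin{proof}
The \emph{constituents} of $[L,X]$ are the two outer factors and the copies of $L$ and $X$. There are at most $(n+2)b+2$ of them, and they meet only at their terminals. Choose a chain $Y_0\subset Y_1\subset\dots\subset Y_p=\Gamma_k$ in which each network is a constituent of the next, and $Y_0$ is a copy of $B_K$ or $B_D$ that contains $x$. Let $h$ be the largest index such that $x$ is within distance $r$ of a terminal of $Y_h$, the distance being measured in $Y_h$. The index $0$ has this property, so $h$ exists.

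We claim that $h\le C\log(2r)$. Suppose that $h\ge2$. No vertex of $Y_1$ is a terminal of $Y_2$. For $2\le i<h$, the network $Y_i$ is one of at least two parallel copies in $Y_{i+1}$. Hence at least $2^{h-2}$ vertices of $Y_h$ lie at the same distances from its terminals as $x$ does. Thus $2^{h-2}\le R_{Y_h}(r)$, and Lemma~\ref{lemterminal} gives the claim.

Let $h'=\min\{h+1,p\}$. By the choice of $h$, the sphere $S(x,r)$ is contained in $Y_{h'}$. This network is covered by $Y_0$, which has bounded size, and by the constituents of $Y_1,\dots,Y_{h'}$ that are not in the chain. There are $O(\log(2r))$ of the latter. Let $Y$ be one of them, and let $y\in Y$. A geodesic from $x$ to $y$ visits a terminal of $Y$, and it remains in $Y$ after its last such visit. Therefore $d(x,y)=d(x,v)+d_Y(v,y)$ for one of the two terminals $v$ of $Y$. It follows that $|S(x,r)\cap Y|\le2R_Y(r)$, and Lemma~\ref{lemterminal} completes the proof.
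\end{proof}

\subsection{Establishing the main results}

\begin{proof}[Proof of Theorem~\ref{thmone}]
Form $G_k$ from $\Gamma_k$, with its triangles restored, by attaching a leaf $x_k$ to the terminal $s$ and a leaf $y_k$ to the terminal $s'$. This graph is planar, and $d(x_k,y_k)\ge n^k$. It arises from the graph of Lemma~\ref{lemspheres} by giving each vertex at most $2m$ new neighbours, and distances between the old vertices are unchanged. Hence (\ref{eqspheres}) holds for any $\alpha\in(\alpha_0,1)$ and a suitable $\gamma$.

The network $\Gamma_k$ is good, and the second moment is bounded on $\laws_D$. Thus $\Q_{\Gamma_k}(N\ge2)\ge2c_0$ for some $c_0>0$ that does not depend on $k$. Let $\xi$ be the number of links on the edges of $\Gamma_k$ at its terminals. Let $\mathcal E$ be the event that $N\ge2$, that $\xi\le\xi_0$, and that these links cut the two terminal poles into arcs of length at least $\delta$. By Lemma~\ref{lemenergy}, we may choose $\xi_0$ and $\delta>0$, independently of $k$, so that $\Q_{\Gamma_k}(\mathcal E)\ge c_0$.

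Restore the terminal poles. This adds at most $\xi+2$ closed loops. On $\mathcal E$, some loop contains an arc of length at least $\delta$ on each of the two poles. Suppose that each of the edges $x_ks$ and $y_ks'$ carries exactly one link, and that its time lies in the corresponding arc. The poles at $x_k$ and $y_k$ are then absorbed whole into this loop, so that $x_k\leftrightarrow y_k$. The supposition has conditional $\rho$-probability at least $(\delta e^{-\beta})^2$. In general, the two leaves multiply the partition function by at most $\kappa^2e^{2\beta(\kappa-1)}$. Therefore
\[
 \PR_{G_k}(x_k\leftrightarrow y_k)\ge
 \frac{c_0\,\kappa^{-\xi_0-2}\,(\delta e^{-\beta})^2}
 {\kappa^2\,e^{2\beta(\kappa-1)}\,\E_{\Q_{\Gamma_k}}\big[\kappa^{\xi+2}\big]} .
\]
The denominator is bounded uniformly in $k$, by Lemma~\ref{lemenergy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtwo}]
The rooted graphs $(G_k,x_k)$ have bounded degrees, so a subsequence converges locally to an infinite connected rooted graph $(G,o)$. This graph is planar and satisfies (\ref{eqspheres}). The edges between $S(o,r)$ and $S(o,r+1)$ form disjoint cutsets of size $O(r^\alpha)$. The reciprocals of these sizes have infinite sum, so $G$ is recurrent by the Nash-Williams criterion \cite[Chapter 2]{lp}.

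Whether the loop through $(o,0)$ reaches distance $r$ depends only on the links in the ball of radius $r$. When $\theta=1$, these links have the same law in $G$ as in $G_k$, for $k$ far along the subsequence. By Theorem~\ref{thmone}, the loop reaches distance $r$ with probability at least $c$, for every $r$. It is thus infinite with probability at least $c$.

Changing the links on finitely many edges cuts and rejoins the loops at finitely many points, which does not affect the existence of an infinite loop. Kolmogorov's zero-one law completes the proof.
\end{proof}

\appendix

\section{The proof of Lemma~\ref{lemhub}}\label{apphub}

For $k\le1$, the lemma follows from (\ref{eqclose}). We therefore fix $k\ge2$, on which constants may depend. Let $v$ be the centre of the hub. Choose the cut times $t_1,\dots,t_k$, which we call \emph{ports}, independently and uniformly. Let $\Q$ be the joint law of ports and links, reweighted by $\theta^{\ell_t}$. We will show that
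\begin{equation}\label{eqgoal}
 \E_{\Q}\sum_\pi\Big|\Q(\pi\mid t)-\frac1{(2k-1)!!}\Big|\longrightarrow0\qquad\text{as }m\to\infty .
\end{equation}
This suffices. Indeed, $Z(t)=\sum_\pi H_m(\pi;t)$ lies in $[\kappa^{-k},\kappa^k]$ by (\ref{eqclose}), the $\Q$-density of $t$ is proportional to $Z(t)$, and $\Q(\pi\mid t)=H_m(\pi;t)/Z(t)$. Thus (\ref{eqgoal}) gives $H_m(\pi;\cdot)-Z/(2k-1)!!\to0$ in $L^1$. Then (\ref{eqclose}) shows that $Z/(2k-1)!!\to z_k$ in $L^1$.

Below, ``with high probability'' refers to $\Q$ as $m\to\infty$.

\subsection{Chords and background}

We single out two configurations on a triangle $vxy$.
\begin{itemize}
\item The edge $vx$ carries exactly two links, both double bars, and the other edges are empty. At $v$, the upper end of each link is then joined to the lower end of the other. The pole at $y$ is a closed loop.
\item Each of the three edges carries exactly one link, a double bar. At $v$, the two upper ends are then joined, as are the two lower ends. No loop closes inside the triangle.
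\end{itemize}
Since $u<1$, these have positive $\rho$-probabilities $p_0$ and $p_1$. Choose $q_0,q_1\in(0,1]$ with $\theta p_0q_0=p_1q_1$. Using independent coins, declare a triangle in the first configuration to be a \emph{chord} with probability $q_0$, and one in the second with probability $q_1$. We call the configuration of a chord its \emph{twist}. Apart from the weights of loops that meet the pole at $v$, a chord thus joins two independent uniform points of this pole, and its twist is a fair coin.

By Lemma~\ref{lemenergy}, each triangle is a chord with conditional probability bounded below, given all the others. With high probability, then, there are at least $cm$ chords.

Remove the links of the chords and close the ports. The loops of this configuration that meet the pole at $v$ will be called \emph{background loops}.

\begin{lemma}\label{lembackground}
The expected number of background loops is $O(m^{1/2})$.
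\end{lemma}

\begin{proof}
Measure length along loops by the time spent on the pole at $v$, and consider only loops that meet this pole. Call a loop or an arc \emph{short} if its length is less than $\eps$, where $\eps<\beta$. At most $\beta/\eps$ loops are not short.

Insert the triangles that are not chords one at a time, in a fixed order. A triangle with $\xi$ links at $v$ cuts the loops that it meets into $\xi$ arcs, and it rejoins these into at most $\xi$ loops. Suppose that no two distinct cuts are joined by a short arc. Every short arc is then an entire old short loop, and every new short loop is made of such arcs. In this case the number of short loops does not increase.

Given the current loops, two independent uniform points of the pole are joined by a short arc with probability at most $2\eps/\beta$. By Lemma~\ref{lemenergy}, applied to the three edges of the triangle, the expected increase at each insertion is therefore $O(\eps)$. The expected total is at most $\beta/\eps+Cm\eps$, and we take $\eps=m^{-1/2}$.
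\end{proof}

Call the ports and the endpoints of chords \emph{marks}. Condition on which triangles are chords, on the links of the other triangles, and on the unordered set of marks. It remains to assign roles to the marks: to decide which mark is which port, how the others are matched, and the twist of each pair. The conditional law of these data is uniform, reweighted by $\theta$ for each closed loop that meets the pole at $v$.

We expose the roles in stages, and we perform the rejoining of each chord when it is exposed. At every stage, the conditional law of the remaining roles has the same description. Exchanging the roles of two unexposed marks is a bijection that changes the number of closed loops by at most four. Hence, if $r$ marks are unexposed, then
\begin{enumerate}
\item[(a)] a given one of them is a port with probability at most $C/r$;
\item[(b)] given that it is not a port, the law of its partner is within constant factors of uniform;
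\item[(c)] if no port has been exposed, the joint law of the ports is within constant factors of uniform.
\end{enumerate}

\subsection{Gathering the marks on one loop}

Initially the marks lie on the background loops. As long as $j\ge2$ loops carry unexposed marks, expose a mark on one that carries fewest. If this mark is a port, declare failure. Otherwise expose its chord.

If the partner lies on another loop, the two loops merge and $j$ decreases. If not, $j$ increases by at most one. The chosen loop carries at most $r/j$ marks. By (b), a merger therefore has probability at least some $p_*>0$, and it has probability at least $3/4$ when $j$ is at least some constant $j_0$. Set
\[
 \Phi(j)=\sum_{i=2}^j(2/p_*)^{\max\{j_0-i,\,0\}},
\]
and replace $\Phi$ by zero upon failure. Then $\Phi$ decreases in conditional mean by at least $1/2$ at each step. Since $\Phi(j)\le Cj$, Lemma~\ref{lembackground} shows that the expected number of steps is $O(m^{1/2})$. With high probability there are at most $m^{2/3}$ steps, and, by (a), there is no failure.

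With high probability, we thus reach a state in which all the unexposed marks, at least $cm$ in number and including the ports, lie on one loop. Now expose the ports. They cut this loop into $k$ paths, which we label $1,\dots,k$. Let $l_i$ be the number of unexposed marks on path $i$. By (c), for each $\eps>0$,
\begin{equation}\label{eqlong}
 \min_il_i\ge\eps r\qquad\text{with probability at least }1-C\eps-o(1).
\end{equation}
Let $\mathcal F$ denote all the information revealed so far. Note that it determines $t$.

\subsection{Shuffling the ends}

Each remaining chord will be exposed from a mark chosen uniformly, either on a specified path or among all the unexposed marks. A chord that joins distinct paths $i$ and $j$ produces two new paths, to which we assign the labels $i$ and $j$ by a fair coin. Any other chord leaves the two loose ends of each path unchanged.

Let $\mathcal X$ be the set of ordered partitions of the $2k$ loose ends into $k$ pairs. The labelled paths determine a \emph{state} in $\mathcal X$. Let $S_{ij}$ be the following Markov kernel on $\mathcal X$: choose one end uniformly from each of the pairs $i$ and $j$, make these the new pair $i$, and make the other two the new pair $j$.

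The \emph{record} lists, for each step, the labels of the paths involved, the new values of $l_1,\dots,l_k$, and the multiset of the numbers of unexposed marks on the closed loops, zeros included.

\begin{lemma}\label{lemrecord}
Suppose that the rule for choosing the next path depends only on the record so far. Given $\mathcal F$ and the complete record, the state evolves as a Markov chain. It moves by $S_{ij}$ at each step that joins distinct paths $i$ and $j$, and it is otherwise constant.
\end{lemma}

\begin{proof}
The complete record determines the final number of closed loops. The weights therefore do not affect the conditional law, and we may suppose that the matching and the twists are uniform. The law of the next entry of the record then depends only on the record so far, and not on the state.

At a step that joins paths $i$ and $j$, each of them is split at a uniform mark into two pieces. Since the twist and the labelling are fair, the new path $i$ consists of a uniformly chosen piece of the old path $i$ and an independent uniformly chosen piece of the old path $j$. By reflection, the number of marks on a piece has the same law whichever loose end it contains. The choice of ends is thus independent of the new entry of the record. The lemma follows by induction on the steps.
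\end{proof}

\begin{lemma}\label{lemcontract}
There exists $\sigma<1$ with the following property. Any finite product of the kernels $S_{ij}$, in which each pair $\{i,j\}$ occurs, has norm at most $\sigma$ on the mean-zero functions in $\ell^2(\mathcal X)$.
\end{lemma}

\begin{proof}
Fix all the pairs other than $i$ and $j$. On the six remaining states, $S_{ij}$ is simple random walk on an octahedron, with eigenvalues $1$, $0$ and $-1/2$. Thus $\|S_{ij}f\|<\|f\|$ unless $S_{ij}f=f$. A function fixed by every $S_{ij}$ is invariant under all transpositions of ends, and so is constant.

If the lemma is false, there are such products $\Pi_h$ and mean-zero unit vectors $f_h\to f$ with $\|\Pi_hf_h\|\to1$. Some kernel does not fix $f$. Passing to a subsequence, we may assume that the first such kernel to be applied in $\Pi_h$ is always the same one, $S$. The kernels applied before it are contractions that fix $f$. Hence $\limsup_h\|\Pi_hf_h\|\le\|Sf\|<1$, a contradiction.
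\end{proof}

\begin{proof}[Proof of (\ref{eqgoal})]
Fix an integer $R$, and run $R$ times through the list of pairs $i<j$. For the current pair, expose chords from uniform marks on path $i$ until one of them lands on path $j$. Abandon the list if either path has no unexposed mark. Once the list is finished or abandoned, expose the remaining chords from uniformly chosen marks.

We claim that the list is finished with high probability. While a given pair is being treated, $l_j$ does not change before success, and by (b) each attempt succeeds with conditional probability at least $cl_j/r$. Furthermore, every path altered by an attempt contains one of the two pieces into which the chosen mark splits path $i$. The smaller of these pieces has fewer than $\delta l_i$ marks with conditional probability at most $2\delta+2/l_i$.

Let $\eps>0$. Starting from (\ref{eqlong}), and using these two bounds inductively along the list, we find constants $\delta_1>0$ and $C_1<\infty$, independent of $m$, with the following property. With probability at least $1-\eps-o(1)$, each pair needs at most $C_1$ attempts, and $\min_il_i\ge\delta_1r$ throughout. This proves the claim.

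On the event that the list is finished, Lemmas~\ref{lemrecord} and~\ref{lemcontract} show that the law of the final state, given $\mathcal F$ and the record, is within $C\sigma^R$ of uniform in total variation. The same is then true of the induced pairing. Since $t$ is $\mathcal F$-measurable, the upper limit of the expression in (\ref{eqgoal}) is at most $C\sigma^R$. Letting $R\to\infty$ completes the proof of (\ref{eqgoal}), and hence of Lemma~\ref{lemhub}.
\end{proof}

\end{document}
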